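\documentclass[11pt]{article}

\usepackage{cite}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\occ}{\mathit{occ}}
\newcommand{\nxt}{\textsc{next}}
\newcommand{\prv}{\textsc{prev}}
\newcommand{\leftc}{\mathit{left}}
\newcommand{\rightc}{\mathit{right}}
\newcommand{\dep}{\mathit{depth}}
\newcommand{\off}{\mathit{off}}
\newcommand{\rr}{\bar r}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent\emph{Proof. }}{\hfill$\Box$\medskip}

\title{Compressed Subsequence Matching with Fingers\\ and Packed Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give faster algorithms for reporting the $\occ$ minimal subsequence occurrences of a pattern of length $m$ in a string of length $N$ compressed by a grammar of size $n$. For alphabet size $\sigma$ and word size $w$, the best previous time bounds were $O(n+\frac{n\sigma}{w}+m\log N\cdot\occ)$ and $O(nm+\occ)$. For constant alphabets we obtain $O(n+m\cdot\occ)$ time and $O(n)$ space, so subsequence recognition takes linear time. For arbitrary alphabets we obtain a time-space trade-off whose best running time is $O(n+\frac{n\sigma}{w}+\sqrt{n\sigma m\cdot\occ}+m\log\log N\cdot\occ)$. Both results come from a new data structure that moves a finger to the next or previous occurrence of a character. We prove that in linear space such moves can take constant time only if the alphabet is constant. A second data structure gives an algorithm with running time $O(n+\frac{nm}{\log n}+\log N\cdot\occ)$, and an algorithm that uses linear space for every alphabet.
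\end{abstract}

\section{Introduction}

Let $S$ be a string of length $N$ over an alphabet of size $\sigma$, and let $P$ be a pattern of length $m$. A \emph{minimal occurrence} of $P$ is an interval $[i,j]$ such that $P$ is a subsequence of $S[i..j]$ but of neither $S[i+1..j]$ nor $S[i..j-1]$. The \emph{compressed subsequence matching problem} asks for all $\occ$ minimal occurrences when $S$ is given by a Straight Line Program (SLP) of size $n$, that is, by a grammar in Chomsky normal form that derives only $S$. The problem arises when one looks for a series of events, not necessarily adjacent, in a log that is stored in compressed form~\cite{mannila,bcg}.

The algorithm of Das et al.~\cite{das} for plain strings needs little space, but it reads all of $S$. C\'egielski et al.~\cite{cegielski} avoided decompression by filling a table for each rule. Their bound was improved by Tiskin~\cite{tiskin1,tiskin2} and then by Yamamoto et al.~\cite{yamamoto}, who reached $O(nm+\occ)$ time. Bille, Cording, and G{\o}rtz~\cite{bcg} took another route. They match the pattern greedily with \emph{labelled successor} queries, each of which returns the first occurrence of a character after a position. Ganardi, Je\.z, and Lohrey~\cite{gjl} showed how to balance an SLP in linear time and thereby removed a factor $\log w$ from the bounds of~\cite{bcg}. To our knowledge, the bounds of \cite{gjl} and \cite{yamamoto} are the best known. Table~\ref{tab} lists them together with ours.

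\begin{table}[h]
\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\hline
Time & Space & Reference\\
\hline
$O(\frac{Nm}{\log m})$ & $O(n+m)$ & \cite{das}\\
$O(nm^2\log m+\occ)$ & $O(nm^2)$ & \cite{cegielski}\\
$O(nm\log m+\occ)$ & $O(nm)$ & \cite{tiskin2}\\
$O(nm+\occ)$ & $O(nm)$ & \cite{yamamoto}\\
$O(n+\frac{n\sigma}{w}+m\log N\log w\cdot\occ)$ & $O(n+\frac{n\sigma}{w})$ & \cite{bcg}\\
$O(n+\frac{n\sigma}{w}\log w+m\log N\cdot\occ)$ & $O(n+\frac{n\sigma}{w})$ & \cite{bcg}\\
$O(n+\frac{n\sigma}{w}+m\log N\cdot\occ)$ & $O(n+\frac{n\sigma}{w})$ & \cite{gjl}\\
\hline
$O(n+m\cdot\occ)$ for $\sigma=O(1)$ & $O(n)$ & Corollary~\ref{cor}\\
$O(n+\frac{n\sigma}{r}+(r+\log\log N)\,m\cdot\occ)$ for $1\le r\le w$ & $O(n+\frac{n\sigma}{r})$ & Theorem~\ref{thm:main}\\
$O(n+\frac{nm}{\log n}+\log N\cdot\occ)$ & $O(n+\frac{nm}{\log n})$ & Theorem~\ref{thm:packed}\\
$O((n+\occ)\lceil\frac{m}{\log n}\rceil\log N)$ & $O(n+m)$ & Theorem~\ref{thm:packed}\\
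\hline
\end{tabular}
\caption{Previous and new bounds for compressed subsequence matching.}\label{tab}
\end{center}
\end{table}

Faster labelled successor queries cannot remove the factor $\log N$. They can be answered with rank and select structures~\cite{bcpt,dk}, but already on binary strings they are as hard as random access, which needs $\Omega(\log N/\log\log N)$ time in $n\log^{O(1)}N$ space~\cite{vy,dk}. We get around this barrier by using that each query of the greedy algorithm starts where the previous one ended. Our main result is the following.

\begin{theorem}\label{thm:main}
In the word RAM with word size $w\ge\log N$, and for any integer $1\le r\le w$, compressed subsequence matching can be solved in $O(n+\frac{n\sigma}{r})$ words of space and time
\begin{enumerate}
\item[(i)] $O(n+\frac{n\sigma}{r}+(\min\{r,\log N\}+\log\log N)\,m\cdot\occ)$, or
\item[(ii)] $O(n+\frac{n\sigma}{r}+r\,m\cdot\occ)$, provided that $\sigma\le w/\log w$.
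\end{enumerate}
\end{theorem}

\noindent The case $r=w$ of (i) is the bound of \cite{gjl}. Other choices of $r$ give the following.

\begin{corollary}\label{cor}
Compressed subsequence matching can be solved
\begin{enumerate}
\item[(i)] in $O(n)$ space and $O(n+\sigma m\cdot\occ)$ time if $\sigma\le w$, and
\item[(ii)] in $O(n+\frac{n\sigma}{w}+\sqrt{n\sigma m\cdot\occ}+m\log\log N\cdot\occ)$ time for every $\sigma$, without knowing $\occ$.
\end{enumerate}
\end{corollary}

\noindent Part (i) improves on \cite{bcg,gjl}, in the same space, whenever $\sigma=o(\log N)$. For constant $\sigma$ we can stop at the first occurrence, and so decide whether $P$ is a subsequence of $S$, in optimal $O(n+m)$ time. Ganardi and Gawrychowski~\cite{gg} obtained this bound for substring matching. The algorithm of part (ii) is never slower than that of \cite{gjl}, though it may use more space. For $w=\Theta(\log N)$ the square root is, up to a constant, the geometric mean of $\frac{n\sigma}{w}$ and $m\log N\cdot\occ$. Our algorithm is then asymptotically faster whenever the last term of the old bound dominates.

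Our second result does not depend on the alphabet size.

\begin{theorem}\label{thm:packed}
In the same model, compressed subsequence matching can be solved in
\begin{enumerate}
\item[(i)] $O(n+\frac{nm}{\log n})$ space and $O(n+\frac{nm}{\log n}+\log N\cdot\occ)$ time, or
\item[(ii)] $O(n+m)$ space and $O((n+\occ)\lceil\frac{m}{\log n}\rceil\log N)$ time.
\end{enumerate}
\end{theorem}

\noindent Part (i) uses less space than \cite{yamamoto} and is faster when $\occ=o(nm/\log N)$. For $\sigma=\Theta(m)$ and $w=\Theta(\log n)$ it matches the space and preprocessing of \cite{bcg,gjl}, and divides the time per occurrence by $m$. Part (ii) takes linear space where all earlier algorithms that avoid decompression may take $\Omega(nm/w)$ words. For $N=n^{O(1)}$ and $m\ge\log n$ it runs in $O(nm+m\cdot\occ)$ time.

The natural goal is $O(n+\frac{n\sigma}{w}+m\cdot\occ)$ time in $O(n+\frac{n\sigma}{w})$ space. We reach it for $\sigma=O(1)$, and also for $\sigma=\Theta(m)$ when $m\ge w=\Theta(\log n)$, but not for all alphabets. Theorem~\ref{thm:lower} shows that online labelled successor queries cannot reach it in general: for $\sigma\le w$ and linear space they need $\Omega(\log\sigma)$ amortized time, even if each one starts where the previous one ended. For algorithms that look ahead in the pattern the question remains open.

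Theorem~\ref{thm:main} rests on a \emph{finger}, a stored path from the root of the derivation tree to the current position. As in~\cite{bcg}, we cut paths into pieces that lie in precomputed forests. The new idea is to choose the forests by the \emph{characters} that the rules derive, rather than by their lengths. The path to the first occurrence of a character then leaves its forest only when a character disappears, so the number of pieces does not grow with $N$. Keeping a path as a stack of pieces is known from constant-time traversal of SLPs~\cite{gkps,lmr}. Fingers that move to a given position were studied in \cite{finger,ganardi}. Theorem~\ref{thm:packed} packs the tables of \cite{cegielski,yamamoto} into bit strings and combines them by table lookup.

After the preliminaries, Section~\ref{sec:paths} decomposes paths and Section~\ref{sec:finger} presents the fingers and the lower bound. Section~\ref{sec:packed} describes the packed tables, and Section~\ref{sec:matching} gives the matching algorithms.

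\section{Preliminaries}

Logarithms are binary, and in time bounds $\occ$ means $\max\{1,\occ\}$. The alphabet is $\{1,\ldots,\sigma\}$, and each character labels exactly one terminal of the SLP. We assume $m\le N$. Space bounds do not count the read-only input or the output. All algorithms are deterministic.

\paragraph{Bit Strings.}
We write $\wedge$, $\vee$, $\neg$, and $\ll$ for bitwise AND, OR, negation, and left shift. The lowest and highest set bits of a word can be found in constant time~\cite{fw}. A \emph{select} query returns the position of the $k$th one in a bit string. After $O(\nu)$ time and space for shared tables, a packed bit string of length $t=O(\nu)$ can be prepared in $O(1+t/\log\nu)$ time and space for constant-time select queries~\cite{bgks}.

\paragraph{Trees.}
After linear preprocessing of a rooted tree, a \emph{level ancestor} query finds the ancestor of a node at a given depth in constant time~\cite{bf}. We also need the last colored ancestor queries of Bille, Cording, and G{\o}rtz. Both results extend to forests by adding a common root.

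\begin{lemma}[{\cite[Theorem 2(ii)]{bcg}}]\label{lem:color}
Suppose that each node of a tree with $t$ nodes has a subset of $\sigma$ colors, given as a bit string. After $O(t+\frac{t\sigma}{w}\log w)$ preprocessing time, and in $O(t+\frac{t\sigma}{w})$ space, the following query takes constant time: given a node, one of its ancestors, and a color $c$, find the node of color $c$ closest to the root on the path between them, if there is one.
\end{lemma}

\paragraph{Straight Line Programs.}
We view an SLP as a directed acyclic graph. A \emph{node} $v$ is either a terminal or has children $\leftc(v)$ and $\rightc(v)$. It derives a string $S(v)$, whose length we store. Note that $\log N\le n$. An SLP can be turned in $O(n)$ time into one of size $O(n)$ and height $O(\log N)$ for the same string~\cite[Theorem 1.2]{gjl}. We always do this first, so the height is $h=O(\log N)=O(w)$.

The nodes of the derivation tree are called \emph{vertices}. A vertex is labelled by a node of the SLP and \emph{covers} an interval of positions of $S$. We represent it by its label, its depth, and its interval. From these we get its children in constant time. Notation for nodes applies to vertices through their labels.

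\section{Paths to First and Last Occurrences}\label{sec:paths}

Fix $1\le r\le w$, and let $f=\lfloor w/r\rfloor$ and $\rr=\min\{r,\log N\}$. Split the alphabet into $\lceil\sigma/r\rceil$ \emph{groups} of at most $r$ characters. For a group $G$ and a node $v$, let $\Sigma_G(v)$ be the set of characters of $G$ that occur in $S(v)$. In this section we show how to follow the path from a vertex to the first or last occurrence of a character in $O(\rr)$ steps. We describe first occurrences. Last occurrences are handled by a second copy of the structure with left and right exchanged.

Fix a group $G$. At each nonterminal $v$, the left edge is \emph{preferred} if $\Sigma_G(\leftc(v))=\Sigma_G(v)$, and otherwise the right edge is preferred. The preferred edges form a forest in which the parent of $v$ is its preferred child $\pi(v)$ and the roots are the terminals. The \emph{exit set} of $v$ is
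\[
E(v)=\begin{cases}\Sigma_G(\leftc(v))&\text{if the right edge of $v$ is preferred,}\\ \emptyset&\text{otherwise.}\end{cases}
\]
Let $c\in\Sigma_G(v)$. The path from a nonterminal $v$ to its first $c$ goes left exactly when $c\in\Sigma_G(\leftc(v))$. It therefore takes the preferred edge unless $c\in E(v)$. If $c\in E(v)$, it goes left and $\Sigma_G(\leftc(v))\subsetneq\Sigma_G(v)$.

We store a subset of $G$ in one word that has an $f$-bit field for each character, using only the lowest bit of each field. In this format all $\Sigma_G(v)$ and $E(v)$ are computed bottom up in $O(n)$ time. We also store a word $H(v)$. For $0\le t<f$, bit $t$ of field $c$ of $H(v)$ is set if and only if $\pi^t(v)$ exists and $c\in E(\pi^t(v))$. Let $U$ be the word in which the lowest bit of each field is set. Then $H(v)=0$ for terminals, and otherwise
\[
H(v)=\bigl((H(\pi(v))\ll1)\wedge\neg U\bigr)\vee E(v),
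\]
where bits outside the fields are ignored.

Finally, we build a level ancestor structure for the forest. For each $v$ we store its depth $d(v)$ in the forest, and the number $\off(v)$ of characters of $S(v)$ that precede the leaf reached by preferred edges. If we follow $t$ preferred edges from a vertex labelled $v$, we arrive at a vertex labelled $u=\pi^t(v)$ whose interval starts $\off(v)-\off(u)$ positions later. This vertex can thus be computed in constant time.

A \emph{piece} is a downward path of vertices along preferred edges of one forest. It is specified by the forest, its top vertex, and its length, and any of its vertices is available in constant time.

Let $x$ be a vertex with label $v$, and let $c\in\Sigma_G(v)$. We cut the path from $x$ to its first $c$ into pieces as follows. Let $t$ be the minimum of $f-1$, $d(v)$, and the index of the lowest set bit in field $c$ of $H(v)$, if there is one. The path follows preferred edges for $t$ steps, and these $t+1$ vertices form the first piece. If the piece does not end in a leaf, we continue from the left child of its last vertex if that child contains $c$, and from the right child otherwise.

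A piece that does not end in a leaf either has $f$ vertices or ends in a vertex with $c$ in its exit set. Hence the tops $y$ and $y'$ of two consecutive pieces satisfy
\begin{equation}\label{eq:step}
\dep(y')=\dep(y)+f\qquad\text{or}\qquad\Sigma_G(y')\subsetneq\Sigma_G(y).
\end{equation}
Call a downward path from $y$ to $y'$ that satisfies \eqref{eq:step} a \emph{$G$-step}. Along any downward path the set $\Sigma_G$ never grows, so it shrinks at most $r$ times. Such a path therefore contains at most $\min\{h,r+h/f\}$ edge-disjoint $G$-steps. This is $O(\rr)$, since $h=O(w)$ and $f\ge w/(2r)$.

Each of the $2\lceil\sigma/r\rceil$ forests takes $O(n)$ time and space, and we have shown the following.

\begin{lemma}\label{lem:pieces}
With $O(n+\frac{n\sigma}{r})$ preprocessing time and space, the path from a vertex to the first or last occurrence of $c\in G$ below it can be generated top down as a sequence of pieces, in constant time per piece. Consecutive tops are joined by $G$-steps. Any downward path in the derivation tree contains $O(\rr)$ edge-disjoint $G$-steps at most. In particular, there are $O(\rr)$ pieces.
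\end{lemma}

\section{Labelled Successor Fingers for SLPs}\label{sec:finger}

A \emph{finger} is a position $i$, initially $0$. The move $\nxt(c)$ replaces $i$ by the smallest $p>i$ with $S[p]=c$ and returns it. The move $\prv(c)$ does the same with the largest $p<i$. If there is no such $p$, the move \emph{fails} and no further moves are made. Following~\cite{bcg}, we describe a solution by a triple $\langle\text{preprocessing time},\text{space},\text{time per move}\rangle$.

We store the \emph{finger path} $x_0,\ldots,x_\ell$ from the root to the leaf at position $i$, partitioned into pieces that may come from different forests. The pieces are kept in an array indexed by the depth of their tops, and a bit string of $h+1=O(w)$ bits marks these depths. Masking this string and finding its highest set bit locates the piece that contains a given depth. So in constant time we can access any $x_j$, cut off the path below $x_j$, or append a piece. The first move creates the path with Lemma~\ref{lem:pieces}.

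We describe $\nxt(c)$, since $\prv(c)$ is symmetric. Let $G$ be the group of $c$. A depth $j$ is \emph{live} if $x_j$ covers an occurrence of $c$ at a position greater than $i$. The live depths form a prefix of $0,\ldots,\ell-1$, and the move fails if there are none. Otherwise let $j^*$ be the largest live depth. Then $x_{j^*+1}$ is the left child of $x_{j^*}$, and the answer is the first $c$ below the right child. We cut off the path below $x_{j^*}$ and append the $O(\rr)$ pieces that lead from the right child to this $c$. It remains to find $j^*$, and we give two ways to do so.

\subsection{An $\langle O(n+\frac{n\sigma}{r}),O(n+\frac{n\sigma}{r}),O(\rr+\log\log N)\rangle$ Solution}

We use binary search. Testing one depth can take $\Theta(\rr)$ time, but we arrange that all tests together take only $O(\rr)$ time, plus a constant for each test.

We maintain depths $a<b$ such that $a$ is live or equal to $-1$, and $b$ is not live. Initially $a=-1$ and $b=\ell$. While $b-a>1$, let $j=\lfloor(a+b)/2\rfloor$. If $c\notin\Sigma_G(x_j)$, we set $b=j$. Otherwise let $p$ be the position of the last $c$ below $x_j$, so that $j$ is live if and only if $p>i$. We generate the pieces of the path from $x_j$ to $p$, with tops $y_0=x_j,y_1,\ldots$, and stop at the first $k$ for which one of the following holds.
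\begin{enumerate}
\item The piece of $y_k$ ends in a leaf. Then we know $p$.
\item The vertex $y_{k+1}$ does not cover $i$. It covers $p$, so comparing its interval with $i$ tells us whether $p>i$.
\item The vertex $y_{k+1}$ covers $i$ and has depth at least $b$. Then it lies on the finger path at a depth that is not live. It covers $p$, so $p\le i$.
\end{enumerate}
In every case we learn whether $p>i$. Moreover, $y_0,\ldots,y_k$ lie on the finger path, have depth less than $b$, and cover $p$. If $p>i$, we set $a=\dep(y_k)$, which is live. Otherwise we set $b=j$. When the search ends, $a=j^*$, or $a=-1$ and the move fails.

Each round halves $b-a$ up to rounding, so there are $O(\log h)=O(\log\log N)$ rounds. A round takes $O(1+k)$ time. The depths $j+1,\ldots,\dep(y_k)$ lie strictly between $a$ and $b$ before the round, and none of them does afterwards. The subpaths from $y_0$ to $y_k$ in different rounds are therefore edge-disjoint parts of the finger path. Each consists of $k$ consecutive $G$-steps, with the same $G$ in all rounds. By Lemma~\ref{lem:pieces}, the values of $k$ sum to $O(\rr)$.

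\begin{lemma}\label{lem:general}
A finger can be supported with $O(n+\frac{n\sigma}{r})$ preprocessing time and space, and $O(\rr+\log\log N)$ worst-case time per move.
\end{lemma}

\subsection{An $\langle O(n+\frac{n\sigma}{r}),O(n+\frac{n\sigma}{r}),O(\rr)\rangle$ Solution for Small Alphabets}

Assume that $\sigma\le w/\log w$. We compute for each node a word holding the set of all characters it derives. In each of the $2\lceil\sigma/r\rceil$ forests, we color a node $v$ with all characters of $S(\rightc(v))$ if its left edge is preferred in that forest, and leave it uncolored otherwise. We apply Lemma~\ref{lem:color} to this coloring, and to the mirror coloring for $\prv$. By the assumption on $\sigma$, this takes $O(n)$ time and space per forest.

Call $x_j$ a \emph{turn} if its left child covers $i$ and its right child contains $c$. The depth of a turn is live, and $x_{j^*}$ is a turn. So $x_{j^*}$ is the deepest turn. We examine the pieces of the finger path from the bottom up. The last vertex of a piece is tested directly. At its other vertices the finger path takes the preferred edge, so such a vertex is a turn if and only if its label has color $c$ in the forest of the piece. The deepest of these turns has the label closest to the root of the forest. One query to Lemma~\ref{lem:color} finds that label, and the values $d(\cdot)$ give its place in the piece. If the piece has no turn, we delete it and go on to the next.

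Examining a piece takes constant time. Every examined piece but the last is deleted, and each move creates $O(\rr)$ pieces.

\begin{lemma}\label{lem:small}
If $\sigma\le w/\log w$, a finger can be supported with $O(n+\frac{n\sigma}{r})$ preprocessing time and space, and $O(\rr)$ amortized time per move.
\end{lemma}

\subsection{A Lower Bound}

For constant $\sigma$, Lemma~\ref{lem:small} gives constant time per move in linear space. We now show that this is impossible for growing $\sigma$. We use the cell probe model. The structure consists of $s$ cells of $w$ bits, which are all that it remembers between moves. Moves arrive one at a time, and we count the cells that they read or write. The proof combines butterfly graphs, as used by P\u{a}tra\c{s}cu~\cite{patrascu} and by Verbin and Yu~\cite{vy}, with cell sampling~\cite{ptw,larsen}.

\begin{theorem}\label{thm:lower}
Let $3\log n\le w=O(\log n)$ and $4\le\sigma\le w$. Consider a deterministic finger structure that uses $s=O(n)$ cells for SLPs with at most $n$ rules, at most $\sigma$ characters, and $N\le n^3$. There is such an SLP and a sequence of $\Omega(n^2/\log\sigma)$ moves that takes $\Omega(\log\sigma)$ probes per move on average.
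\end{theorem}

\begin{proof}
Let $n$ be large, $D=\lfloor\log(\sigma-2)\rfloor$, and $W=\lceil\sqrt n\rceil$. The characters are $\#$, $\$$, and the elements of $\{0,1\}^D$. A butterfly has nodes $(k,z)$ for $0\le k\le D$ and $z\in\{0,1\}^D$. For $k<D$, the node $v=(k,z)$ has children $v_0$ and $v_1$ on level $k+1$, obtained by setting bit $k+1$ of $z$ to $0$ and to $1$. The nodes on level $0$ are the \emph{sources}. Take disjoint butterflies such that the set $V$ of nodes on levels less than $D$ has size between $n/20$ and $n/10$. There are $q=|V|/D$ sources.

Given weights $y\in\{1,\ldots,W\}^V$, let $(D,z)$ derive the character $z$, and for $v\in V$ let
\[
S(v)=S(v_0)\;\#^{y_v}\;S(v_1)\;\#^{W+1-y_v}.
\]
The length of $S(v)$ depends only on the level of $v$. Let $T$ be the concatenation of $\$\,S(v)$ over all sources $v$, and let $S=T^R$ with $R=2^{\lfloor\log n\rfloor}$. We need $W$ rules for the runs of $\#$, three rules for each $v\in V$, at most $2q$ rules for $T$, and $O(\log n)$ further rules. This is at most $n$ in total. Also $N\le Rq(1+2^D(W+2))\le n^3$.

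The string of a source contains each $z\in\{0,1\}^D$ exactly once. Its offset is a number independent of $y$, plus the sum of $y_v$ over the nodes $v$ at which the path to $z$ goes to $v_1$.

The nodes of $V$ form $K=|V|/2$ pairs, where the two nodes of a pair have the same children. A \emph{setting} is a vector $\alpha\in\{0,1\}^V$ with exactly one $1$ in each pair, so there are $2^K$ settings. Following the edges from $v$ to $v_{\alpha_v}$ gives $q$ paths that start at the sources and visit each node of $V$ exactly once. A \emph{phase} with setting $\alpha$ consists of the moves $\nxt(\$)$ and $\nxt(z)$ for each source in order, where $z$ is the character at the end of its path. A phase has $2q$ moves and passes through one copy of $T$. Its answers, its number, and $\alpha$ together determine the inner product $\langle\alpha,y\rangle$.

Let $t=\lceil\varepsilon K\rceil$ for a small constant $\varepsilon>0$, and let $B=\binom st$, where we may assume $s\ge K$. We claim that there is a $y$ such that, in every memory state reachable at the start of a phase, some setting takes more than $t$ probes. Choosing such a setting in each of the $R$ phases then proves the theorem, because $t/(2q)\ge\varepsilon D/4$.

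Suppose that the claim is false. For each $y$, fix a phase and a state in which every setting takes at most $t$ probes. Some set $Z$ of $t$ cells then contains all probes of at least $2^K/B$ settings. Record the number of the phase, the set $Z$, and the contents of $Z$. There are at most $R\,B\,2^{tw}$ possible records. From the record we can simulate the phase for every setting, recognize the settings whose probes stay within $Z$, and compute $\langle\alpha,y\rangle$ for them.

A real subspace of dimension $\kappa$ projects injectively onto some $\kappa$ coordinates, so it contains at most $2^\kappa$ vectors from $\{0,1\}^V$. The recognized settings therefore have rank at least $K-\log B$, and at most $W^{|V|-K+\log B}$ weight vectors have the same record. Counting all $W^{|V|}$ weight vectors gives
\[
K\log W\le\log R+tw+(1+\log W)\log B.
\]
Here $\log R=o(K)$ and $w=O(\log W)$. Since $s=O(K)$, we also have $\log B\le t\log(es/t)=O(\varepsilon\log(1/\varepsilon)K)$. The inequality is thus false for small $\varepsilon$ and large $n$.
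\end{proof}

\section{Packed Transition Functions}\label{sec:packed}

In this section we move past a whole substring $Q$ of $P$ with one query. A \emph{forward query} takes a position $s$ and returns the smallest $j$ such that $Q$ is a subsequence of $S[s..j]$. A \emph{backward query} takes $j$ and returns the largest $i$ such that $Q$ is a subsequence of $S[i..j]$. Either may report that there is no such position.

The idea is to store, for each node, how far it advances a greedy match of $Q$, as in \cite{cegielski,yamamoto}. This function is monotone, so it fits in $O(|Q|)$ bits, and we can compose two such functions without unpacking them.

\begin{lemma}\label{lem:packed}
After $O(n+m)$ time and space for shared tables, a substring $Q$ of $P$ of length $\tau$ can be preprocessed in $O(n+\frac{n\tau}{\log n})$ time and space to support forward and backward queries in $O(\log N)$ time.
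\end{lemma}

\begin{proof}
By symmetry it suffices to treat forward queries. For $0\le k\le\tau$, let $\varphi_v(k)$ be the largest $k'\le\tau$ such that $Q[k+1..k']$ is a subsequence of $S(v)$. The function $\varphi_v$ is nondecreasing and $\varphi_v(\tau)=\tau$. Greedy matching shows that $\varphi_v=\varphi_{\rightc(v)}\circ\varphi_{\leftc(v)}$. The \emph{code} of such a function $\varphi$ is the bit string
\[
\mathtt0^{\varphi(0)}\,\mathtt1\;\mathtt0^{\varphi(1)-\varphi(0)}\,\mathtt1\;\cdots\;\mathtt0^{\varphi(\tau)-\varphi(\tau-1)}\,\mathtt1
\]
of length $2\tau+1$. The value $\varphi(k)$ is the number of zeros before the $(k+1)$st one, so one select query computes it.

Let $\nu=n+m$. For each terminal we start with the code $\mathtt1(\mathtt{01})^\tau$ of the identity. Then, for $k=1,\ldots,\tau$, we swap bits $2k-1$ and $2k$ in the code of the terminal $Q[k]$. This takes $O(n+n\tau/\log\nu+\tau)$ time.

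To compute the code of $\psi\circ\varphi$, we put a head at the start of the codes of $\varphi$ and $\psi$. We repeat the following until the code of $\varphi$ is used up.
\begin{enumerate}
\item If the head of $\psi$ reads $\mathtt0$, output $\mathtt0$ and advance that head.
\item Otherwise, if the head of $\varphi$ reads $\mathtt1$, output $\mathtt1$ and advance the head of $\varphi$.
\item Otherwise advance both heads.
\end{enumerate}
The number of ones passed in the code of $\psi$ always equals the number of zeros passed in the code of $\varphi$. When we output the $(k+1)$st one, the head of $\psi$ is therefore on its $(\varphi(k)+1)$st one, and we have output exactly $\psi(\varphi(k))$ zeros. So the output is the code of $\psi\circ\varphi$.

This procedure has no state besides its heads, so we can tabulate it. For every pair of chunks of at most $\lceil\frac14\log\nu\rceil$ bits, we store the output and the head movements up to the moment when one chunk is used up. The table takes $O(\nu)$ time and space. With it, a composition takes $O(1+\tau/\log\nu)$ time. We compute all codes bottom up and prepare them for select queries. The total time and space is $O(n+n\tau/\log n)$.

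For a forward query, a walk from the root to position $s$ yields $O(h)$ vertices whose intervals partition $[s,N]$. Starting with $k=0$, we go through them from left to right and replace $k$ by $\varphi_v(k)$, until we meet a vertex $v$ with $\varphi_v(k)=\tau$. If there is none, the query has no answer. Otherwise we descend from $v$. We go left if $\varphi_{\leftc(v)}(k)=\tau$, and otherwise we replace $k$ by $\varphi_{\leftc(v)}(k)$ and go right. The leaf we reach is the answer, and we have used $O(h)$ evaluations.
\end{proof}

\section{Subsequence Matching}\label{sec:matching}

Our algorithms use the well-known forward and backward scan \cite{mannila,das,bcg}. No minimal occurrence contains another, so we can number them $[i_1,j_1],[i_2,j_2],\ldots$ with both endpoints strictly increasing. Every interval that contains $P$ as a subsequence contains one of them. Given $s$, let $k$ be the least index with $i_k\ge s$. Then the forward query for $P$ from $s$ returns $j_k$, and the backward query from $j_k$ returns $i_k$. If there is no such $k$, the forward query has no answer. We call this pair of queries a \emph{scan from $s$}. Scanning from $1$, and then from $i+1$ after each occurrence $[i,j]$, reports all minimal occurrences.

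\paragraph{Using fingers.}
Suppose that the finger is at $s-1$. The moves $\nxt(P[1]),\ldots,\nxt(P[m])$ take it to $j_k$. The moves $\prv(P[m-1]),\ldots,\prv(P[1])$ then take it to $i_k$, which is where the next scan needs it. We stop at the first move that fails. There are $O(m\cdot\occ)$ moves, so Lemmas~\ref{lem:general} and~\ref{lem:small} give Theorem~\ref{thm:main}.

For Corollary~\ref{cor}(i), take $r=\sigma$. If $\sigma\le w/\log w$, use Theorem~\ref{thm:main}(ii). Otherwise $\log\log N=O(\sigma)$, and we use Theorem~\ref{thm:main}(i).

For Corollary~\ref{cor}(ii), let $T(r)$ be the expression in Theorem~\ref{thm:main}(i), and let $r^*$ minimize it. We try the budgets $B=2^k(n+n\sigma/w)$ for $k=0,1,\ldots$. For each budget we run the algorithm with $r=\lceil n\sigma/B\rceil\le w$ for $O(B)$ steps, and skip the occurrences that were reported earlier. Once $B\ge T(r^*)$, we have $r\le r^*$ and $n\sigma/r\le B$. Then $T(r)\le2B$ and the run finishes. The total time is $O(T(r^*))$, which is in particular $O(T(w))$. Evaluating $T$ at $r=\min\{w,\lceil\sqrt{n\sigma/(m\cdot\occ)}\,\rceil\}$ gives the stated bound.

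\paragraph{Using packed transitions.}
With $Q=P$, Lemma~\ref{lem:packed} performs a scan in $O(\log N)$ time. This proves Theorem~\ref{thm:packed}(i).

To get linear space, we cut $P$ into blocks of length at most $\lceil\log n\rceil$ and perform up to $K=\lceil n/\log N\rceil$ scans together in one \emph{round}. For each block, from first to last, we build the structure of Lemma~\ref{lem:packed}, advance all scans past the block, and discard the structure. The backward queries are done in the same way, from the last block to the first. A block costs $O(n+K\log N)=O(n)$ time. So a round takes $O(n\lceil m/\log n\rceil)$ time, and $O(n)$ space besides the shared tables.

To find many independent scans, we keep a collection of disjoint \emph{pending} intervals that contain the start positions of all unreported occurrences. Initially it consists of $[1,N]$, which has \emph{generation} $0$. To process a pending interval $[a,b]$, we remove it and scan from $a$. If the scan finds an occurrence $[i,j]$ with $i\le b$, we report it and split $[i+1,b]$ evenly into at most two nonempty intervals of the next generation. Otherwise no occurrence starts in $[a,b]$. Each occurrence is reported exactly once, though not necessarily in left-to-right order, and at most $2\occ+1$ intervals are processed. An interval of generation $g$ has length at most $N/2^g$, so $g\le\log N$.

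We keep one list per generation. Each round processes $K$ pending intervals of highest generation, or all of them if there are fewer than $K$. A round that creates intervals of generation $g+1$ has processed one of generation $g$, and hence all older intervals of generation $g+1$. So at most $2K$ intervals of each generation are ever pending, and they take $O(K\log N)=O(n)$ space.

At most $(2\occ+1)/K$ rounds process $K$ intervals. Every other round increases the smallest pending generation, so there are at most $\log N+1$ of those. Altogether there are $O((1+\occ/n)\log N)$ rounds. Multiplying by the time per round proves Theorem~\ref{thm:packed}(ii).

\end{document}
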